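\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\setlist{itemsep=1pt,topsep=1pt,parsep=1pt}

\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\bE}{\mathbf{E}}
\newcommand*{\bP}{\mathbf{P}}
\newcommand*{\ind}{\mathbf{1}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\e}{\mathrm{e}}
\newcommand*{\tF}{\mathtt{F}}
\newcommand*{\tf}{\mathfrak{f}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cM}{\mathcal{M}}
\newcommand*{\gep}{\varepsilon}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

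\title[A short proof for the free energy of $2d$ polymers]{A short proof of the sharp free energy bounds for the two-dimensional directed polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the free energy of the directed polymer on $\Z^2$ is of order $-\e^{-\pi/\sigma^2(\beta)}$ at high temperature, for general disorder.
The lower bound, first obtained by Berger and Nakajima through a percolation argument, is deduced from the inequality $-\EE[\log Z]\le C\,\EE[Z\log Z]$.
This inequality holds in every dimension and for every length, and it comes from a site-by-site coupling of the environment with its size-biased version.
We also include an elementary proof of the matching upper bound, which is due to Berger, Caravenna and Turchi.
\end{abstract}

\maketitle

\section{Introduction and main results}

A directed polymer is a random walk whose trajectories are reweighted by an i.i.d.\ space-time potential.
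The model goes back to Huse and Henley~\cite{HH85}, and its mathematical theory is surveyed in~\cite{Com17}.

In the critical dimension $d=2$, the order of magnitude of the free energy at high temperature was found only recently: the upper bound in~\cite{BCT25} and the lower bound in~\cite{BN26}.
Our main purpose is to show that the lower bound follows from a general entropy inequality, whose proof takes about a page and uses no property of the walk.
We then reprove the upper bound, so that the two-sided estimate is obtained here without using any result of these two papers.

\subsection{The model}

Write $\bP_x$ for the law of the simple random walk $(S_n)_{n\ge0}$ on $\Z^d$ started at $x$, and $\bP=\bP_0$.
The environment is an i.i.d.\ family $\omega=(\omega_{n,x})_{n\ge1,x\in\Z^d}$ with law $\PP$ and one-site marginal $\nu$.
As in~\cite{BN26}, the only assumption is that, for some $\beta_0\in(0,\infty)$,
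\begin{equation}\label{hyp}
\EE[\omega_{1,0}]=0,\qquad \EE[\omega_{1,0}^2]=1,\qquad
\lambda(\beta):=\log\EE[\e^{\beta\omega_{1,0}}]<\infty\quad\text{for }|\beta|<\beta_0 .
\end{equation}
For $\beta\in(0,\beta_0/2)$ and $t\in\R$, put
\[
\eta(t):=\e^{\beta t-\lambda(\beta)},\qquad \xi(t):=\eta(t)-1,\qquad
\sigma^2=\sigma^2(\beta):=\int\xi^2\dd\nu=\e^{\lambda(2\beta)-2\lambda(\beta)}-1 .
\]
The partition functions, normalized to have mean one, are
\[
Z_N(x):=\bE_x\Big[\prod_{n=1}^N\eta(\omega_{n,S_n})\Big],\qquad Z_N:=Z_N(0).
\]

\subsection{Free energy and earlier results}

The free energy is
\[
\tf(\beta):=\lim_{N\to\infty}\frac1N\,\EE[\log Z_N].
\]
It is classical that this limit exists, that it is also the almost sure limit of $\frac1N\log Z_N$, and that it is non-increasing in $\beta$; see \cite[Theorems~2.1 and~2.3]{Com17}.
In dimensions one and two it is negative for every $\beta>0$, by~\cite{CV06} and~\cite{Lac10} respectively.
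For context, here is what was known in the plane before~\cite{BN26}.

\begin{theoremalpha}
Let $d=2$ and let $\beta\downarrow0$.
\begin{enumerate}[label=(\roman*)]
\item By \cite{BL17}, $\log|\tf(\beta)|\sim-\pi/\beta^2$.
\item By \cite{BCT25}, $c'\,\e^{-\pi/\sigma^2(\beta)}\le|\tf(\beta)|\le c\,\beta^{-8}\,\e^{-\pi/\sigma^2(\beta)}$ for some constants $c,c'>0$.
\end{enumerate}
\end{theoremalpha}

\subsection{Main result}

Berger and Nakajima removed the factor $\beta^{-8}$.
The resulting statement, \cite[Theorem~1.1]{BN26}, is the one we prove.

\begin{theorem}\label{thm:fe}
Let $d=2$ and assume~\eqref{hyp}.
There exist $c,c'>0$, depending only on $\nu$ and $\beta_0$, such that
\[
-c\,\e^{-\frac{\pi}{\sigma^2(\beta)}}\le\tf(\beta)\le-c'\,\e^{-\frac{\pi}{\sigma^2(\beta)}}
\qquad\text{for all }\beta\in(0,\beta_0/4).
\]
\end{theorem}

The proof of the lower bound in~\cite{BN26} builds a dependent oriented percolation of diffusive boxes, along which the logarithmic energy of the endpoint law is kept bounded.
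It requires pointwise covariance bounds for point-to-point partition functions, which rest on the local renewal theorems of~\cite{CSZ19a}.
None of these ingredients appears below.
For the lower bound, all we need to know about the planar walk is that $\bP(S_{2n}=0)\le\frac1{\pi n}$.

\subsection{Entropy and second moment}

Define the one-site quantities
\begin{equation}\label{def:ab}
a_\beta:=\beta\int\big|t\,(\eta(t)^2-1)\big|\,\nu(\dd t),\qquad
b_\beta:=\frac12\int\frac{\xi^2}{1\vee\eta}\dd\nu,\qquad
C_\beta:=\frac{a_\beta}{b_\beta}.
\end{equation}
They are positive and continuous on $(0,\beta_0/2)$.
By dominated convergence, $a_\beta\sim2\beta^2$ and $b_\beta\sim\beta^2/2$ as $\beta\downarrow0$.
Hence $C_\beta\to4$, and $C_\beta$ is bounded on $(0,\beta_0/4)$.

\begin{theorem}\label{thm:entropy}
Assume~\eqref{hyp}. For all $d\ge1$, $N\ge1$ and $\beta\in(0,\beta_0/2)$,
\[
-\EE[\log Z_N]\;\le\;C_\beta\,\EE[Z_N\log Z_N]\;\le\;C_\beta\log\EE[Z_N^2].
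\]
In particular $\tf(\beta)\ge-C_\beta\,\tF_2(\beta)$, where $\tF_2(\beta):=\limsup_{N\to\infty}\frac1N\log\EE[Z_N^2]$.
\end{theorem}

\begin{remark}
The closest earlier result is for \emph{Gaussian} disorder.
Liu and Xie \cite[Theorems~1.1 and~1.2]{LX26} use the Gaussian convexity property of~\cite{AC15,Che23}, related to Ehrhard's inequality, to prove a family of moment comparisons.
One of them is $-\EE[\log Z_N]\le\frac12\log\EE[Z_N^2]$, which implies the Gaussian case of the lower bound in Theorem~\ref{thm:fe}.
They leave open the extension of their comparisons to other laws \cite[Remark~1.3]{LX26}.
Before that, and also for Gaussian disorder, replica coupling was used in~\cite{Lac10} to compare $\tf$ with a pinning model whose reward is twice that of the second moment.
For general disorder, rougher comparisons follow from the concentration of $\log Z_N$, see \cite[Proposition~3.4]{JL26}.
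To our knowledge, Theorem~\ref{thm:entropy} is new outside the Gaussian case.
\end{remark}

\subsection{Overview of the paper and of the proof}

Section~\ref{sec:lower} proves Theorem~\ref{thm:entropy} and the lower bound in Theorem~\ref{thm:fe}.
It replaces, on its own, Sections~2 and~3 of~\cite{BN26}.
The steps are the following.
\begin{enumerate}[label=(\roman*)]
\item We turn $\omega$ into a sample $\tilde\omega$ of the size-biased law $Z_N\dd\PP$ by visiting the sites one at a time. Site $i$ is resampled with probability $Q_i$, the polymer probability of that site given the values already chosen.
\item By convexity, $\log Z_N(\omega)$ lies above the tangent plane of $\log Z_N$ at $\tilde\omega$.
\item Site $i$ changes with probability $Q_i$, and the slope in direction $i$ has conditional mean of order $\beta Q_i$. The expected cost of the site is therefore quadratic in $Q_i$, and so is its contribution to the entropy $\EE[Z_N\log Z_N]$.
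\end{enumerate}
Each tool has a history.
Size-biasing was brought to polymers by Birkner~\cite{Bir04}.
Coupling one coordinate at a time, and comparing the cost with the entropy, is the method of Marton~\cite{Mar96} and Talagrand~\cite{Tal96} for transport inequalities; its Brownian analogue is the F\"ollmer drift, see~\cite{Leh13}.
Tangent plane bounds for $\log Z_N$ appear in~\cite{CH02}, following Talagrand, and the comparison of the increments of $\log Z_N$ with overlaps appears in~\cite{CH02,CSY03}.

Sections~\ref{sec:upper} and~\ref{sec:moments} prove the upper bound, which \cite{BN26} quotes from \cite[Theorem~2.8]{BCT25}.
Here we keep the scheme of \cite{Lac10,BL17,BCT25}: detect the size bias with a suitable statistic, then coarse-grain a fractional moment.
The argument is short because we only ask for a small gain on each time strip, so that two spatially summed moments are enough.

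\section{Proof of the lower bound in Theorem~\ref{thm:fe}}\label{sec:lower}

\subsection{Notation}

Fix $d,N\ge1$ and $\beta\in(0,\beta_0/2)$.
Label by $1,\dots,m$, in any order, the sites $(n,x)$ with $1\le n\le N$ that the walk can reach.
We view $\omega$ as a vector in $\R^m$, and write $i\in S$ if the graph of the walk contains site $i$.
For $t\in\R^m$, set
\[
W_i(t):=\bE\Big[\prod_{j\le i,\ j\in S}\eta(t_j)\Big],\qquad
q_i(t):=\frac1{W_{i-1}(t)}\,\bE\Big[\ind_{\{i\in S\}}\prod_{j<i,\ j\in S}\eta(t_j)\Big].
\]
Then $W_0=1$ and $W_m(\omega)=Z_N$.
The number $q_i(t)\in[0,1]$ depends only on $t_1,\dots,t_{i-1}$, and
\begin{equation}\label{eq:ratio}
\frac{W_i(t)}{W_{i-1}(t)}=1+q_i(t)\,\xi(t_i).
\end{equation}
The function $F:=\log W_m$ is convex on $\R^m$, since it is the logarithm of a sum of exponentials of affine functions.
It satisfies $0\le\partial_iF\le\beta$, which ensures that the expectations below are finite.

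\subsection{A sequential coupling with the size-biased environment}

Take independent random variables $(\omega_i,\hat\omega_i,U_i)_{i\le m}$, where $\omega_i$ has law $\nu$, $\hat\omega_i$ has the tilted law $\eta\dd\nu$, and $U_i$ is uniform on $[0,1]$.
We still write $\EE$ for the expectation, and we let $\cG_i$ be the $\sigma$-field generated by the first $i$ triples.
Define recursively
\[
Q_i:=q_i(\tilde\omega_1,\dots,\tilde\omega_{i-1}),\qquad
\tilde\omega_i:=\begin{cases}\hat\omega_i&\text{if }U_i\le Q_i,\\ \omega_i&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:coupling}
The vector $\tilde\omega$ has density $W_m$ with respect to $\nu^{\otimes m}$. Moreover, for $1\le i\le m$,
\begin{equation}\label{eq:slope}
\EE\big[\partial_iF(\tilde\omega)\,\big|\,\cG_i\big]=\frac{\beta\,Q_i\,\eta(\tilde\omega_i)}{1+Q_i\,\xi(\tilde\omega_i)} .
\end{equation}
\end{lemma}

\begin{proof}
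Given $\cG_{j-1}$, the variable $\tilde\omega_j$ has density $1-Q_j+Q_j\eta=1+Q_j\xi$ with respect to $\nu$.
Multiply these densities over $j>i$ and use~\eqref{eq:ratio}: given $\cG_i$, the vector $(\tilde\omega_j)_{j>i}$ has density $W_m/W_i$ with respect to $\nu^{\otimes(m-i)}$, the first $i$ arguments being frozen at $\tilde\omega_1,\dots,\tilde\omega_i$.
The case $i=0$ is the first claim.

For $i\ge1$, we have $\partial_iF=\partial_iW_m/W_m$ and $\partial_iW_m(t)=\beta\,\bE[\ind_{\{i\in S\}}\prod_{j\in S}\eta(t_j)]$.
Since $\int\eta\dd\nu=1$, the left side of~\eqref{eq:slope} equals
\[
\int\frac{\partial_iW_m}{W_m}\,\frac{W_m}{W_i}\prod_{j>i}\nu(\dd t_j)
=\frac{\beta\,W_{i-1}(\tilde\omega)\,Q_i\,\eta(\tilde\omega_i)}{W_i(\tilde\omega)},
\]
and we conclude by~\eqref{eq:ratio}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:entropy}}

Let $H:=\EE[Z_N\log Z_N]$, so that $H=\EE[F(\tilde\omega)]$ by Lemma~\ref{lem:coupling}.
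Jensen's inequality, under $\PP$ and under $Z_N\dd\PP$, gives $0\le H\le\log\EE[Z_N^2]$.
It remains to show that $\EE[\log Z_N]\ge-C_\beta H$.
We will use twice that $1+Q_i\xi$ lies between $1$ and $\eta$.

\smallskip\noindent
\textit{The entropy.}
Taylor's formula gives $x\log x\ge x-1+\frac{(x-1)^2}{2(1\vee x)}$ for $x>0$.
By~\eqref{eq:ratio}, $F(\tilde\omega)=\sum_i\log(1+Q_i\xi(\tilde\omega_i))$.
Conditioning the $i$-th term on $\cG_{i-1}$ and using $\int\xi\dd\nu=0$, we get
\begin{equation}\label{eq:entropy}
H=\sum_{i=1}^m\EE\Big[\int(1+Q_i\xi)\log(1+Q_i\xi)\dd\nu\Big]\ge b_\beta\sum_{i=1}^m\EE[Q_i^2].
\end{equation}

\smallskip\noindent
\textit{The cost of one site.}
The difference $\tilde\omega_i-\omega_i=\ind_{\{U_i\le Q_i\}}(\hat\omega_i-\omega_i)$ is $\cG_i$-measurable.
We may thus apply~\eqref{eq:slope}, and then integrate over $U_i$, to obtain
\begin{align*}
\EE\big[\partial_iF(\tilde\omega)\,(\tilde\omega_i-\omega_i)\big]
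&=\beta\,\EE\Big[Q_i^2\,\frac{\eta(\hat\omega_i)}{1+Q_i\xi(\hat\omega_i)}\,(\hat\omega_i-\omega_i)\Big]\\
&=\beta\,\EE\Big[Q_i^2\int t\,\Big(\frac{\eta(t)^2}{1+Q_i\xi(t)}-1\Big)\nu(\dd t)\Big].
\end{align*}
In the second line, the term containing $\omega_i$ has vanished because $\omega_i$ is centered and independent of $(Q_i,\hat\omega_i)$, and we have subtracted $\int t\,\nu(\dd t)=0$.
The ratio $\eta^2/(1+Q_i\xi)$ lies between $\eta$ and $\eta^2$, so it is within distance $|\eta^2-1|$ of $1$. Therefore
\begin{equation}\label{eq:cost}
\EE\big[\partial_iF(\tilde\omega)\,(\tilde\omega_i-\omega_i)\big]\le a_\beta\,\EE[Q_i^2].
\end{equation}

\smallskip\noindent
\textit{Convexity.}
We have $F(\omega)\ge F(\tilde\omega)-\sum_i\partial_iF(\tilde\omega)(\tilde\omega_i-\omega_i)$.
Taking expectations and using~\eqref{eq:cost}, \eqref{eq:entropy} and $H\ge0$, we find
\[
\EE[\log Z_N]\ge H-a_\beta\sum_{i=1}^m\EE[Q_i^2]\ge-C_\beta H .
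\]
This proves Theorem~\ref{thm:entropy}.\qed

\subsection{Conclusion of the proof}

From now on $d=2$.
Let $p_n(x):=\bP(S_n=x)$ and $u(n):=p_{2n}(0)=\sum_xp_n(x)^2=16^{-n}\binom{2n}n^2$.
Wallis' inequalities give
\begin{equation}\label{eq:wallis}
\frac1{\pi(n+1)}\le u(n)\le\frac1{\pi n}\qquad(n\ge1).
\end{equation}
We finish with the standard computation for homogeneous pinning, cf.\ \cite[Chap.~2]{Gia07}.
With two independent walks $S,S'$, expanding the product gives
\begin{equation}\label{eq:second}
\EE[Z_N^2]=\bE^{\otimes2}\Big[\prod_{n=1}^N\big(1+\sigma^2\ind_{\{S_n=S'_n\}}\big)\Big]
=\sum_{k\ge0}\ \sum_{\substack{\ell_1,\dots,\ell_k\ge1\\ \ell_1+\dots+\ell_k\le N}}\ \prod_{j=1}^k\sigma^2u(\ell_j).
\end{equation}
For $0<K<1/\sigma^2$, let $z_K:=1-\e^{\pi K-\pi/\sigma^2}\in(0,1)$.
By~\eqref{eq:wallis},
\begin{equation}\label{eq:geometric}
\sum_{\ell\ge1}\sigma^2u(\ell)z_K^\ell\le\frac{\sigma^2}\pi\log\frac1{1-z_K}=1-K\sigma^2 .
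\end{equation}
Multiply each term of~\eqref{eq:second} by $z_K^{\ell_1+\dots+\ell_k-N}\ge1$ and sum the geometric series.
This gives $\EE[Z_N^2]\le z_K^{-N}/(K\sigma^2)$, so $\tF_2(\beta)\le-\log z_K$.
Letting $K\downarrow0$ and applying Theorem~\ref{thm:entropy}, we obtain
\begin{equation}\label{eq:explicit}
\tf(\beta)\ge C_\beta\log\big(1-\e^{-\pi/\sigma^2(\beta)}\big).
\end{equation}
Since $C_\beta$ and $\sigma^2(\beta)$ are bounded on $(0,\beta_0/4)$, the lower bound in Theorem~\ref{thm:fe} follows.\qed

\begin{remark}
The constant is explicit: by~\eqref{eq:explicit}, $\tf(\beta)\ge-(4+o(1))\,\e^{-\pi/\sigma^2(\beta)}$ as $\beta\downarrow0$, for every law satisfying~\eqref{hyp}.
\end{remark}

\section{Proof of the upper bound in Theorem~\ref{thm:fe}}\label{sec:upper}

\subsection{Notation and moment bounds}

Let $M:=\lceil2\e^{\pi/\sigma^2}\rceil\le3\e^{\pi/\sigma^2}$ and $\Lambda_L:=[-L,L]^2\cap\Z^2$.
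Write $\cM_1(B)$ for the set of probability measures on $B$, and $Z_N(\mu):=\sum_x\mu(x)Z_N(x)$.
With $\bar Z_N(x):=Z_N(x)-1$, define
\[
v_N:=\sum_{x\in\Z^2}\EE\big[\bar Z_N(0)\bar Z_N(x)\big],\qquad
w_N:=\sum_{x,y\in\Z^2}\Big|\EE\big[\bar Z_N(0)\bar Z_N(x)\bar Z_N(y)\big]\Big| .
\]
The next lemma is proved in Section~\ref{sec:moments}.

\begin{lemma}\label{lem:moments}
There are $\beta_1\in(0,\beta_0/4)$ and a universal constant $C\ge2$ such that the following holds for all $\beta\in(0,\beta_1]$ and $N\ge1$.
\begin{enumerate}[label=(\roman*)]
\item We have $v_N\ge N^2/M$. The terms of the sum defining $v_N$ are non-negative, and if $L^2\ge4N$, those with $x\in\Lambda_L$ add up to at least $v_N/2$.
\item We have $w_N\le N^2\e^{CN/M}$.
\end{enumerate}
\end{lemma}

\subsection{The gain on one time strip}

\begin{proposition}\label{prop:strip}
Let $\beta\in(0,\beta_1]$, let $N=sM$ with $s\ge1$ an integer, and let $L^2\ge\e^{Cs}N$. Then
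\[
\EE\big[Z_N(\mu)^{1/2}\big]\le1-\frac{sN}{816\,L^2}\qquad\text{for all }\mu\in\cM_1(\Lambda_L).
\]
\end{proposition}

\begin{proof}
Set $Y:=Z_N(\mu)$ and $X:=\sum_{x\in\Lambda_{2L}}\bar Z_N(x)$.
By Lemma~\ref{lem:moments} and translation invariance,
\[
\EE[(Y-1)X]\ge\tfrac12v_N,\qquad
\EE[X^2]\le|\Lambda_{2L}|\,v_N\le25L^2v_N,
\]
and $\EE[(Y-1)X^2]\le w_N\le\e^{Cs}Mv_N\le L^2v_N$.
Hence $\EE[(Y+1)X^2]\le51L^2v_N$.
Now factor $Y-1=(\sqrt Y-1)(\sqrt Y+1)$ and apply the Cauchy--Schwarz inequality, as in the usual lower bound on a Hellinger distance.
Since $\EE[Y]=1$ and $(\sqrt Y+1)^2\le2(Y+1)$,
\[
\tfrac14v_N^2\le\EE\big[(\sqrt Y-1)^2\big]\;\EE\big[(\sqrt Y+1)^2X^2\big]\le2\big(1-\EE[\sqrt Y]\big)\cdot102\,L^2v_N .
\]
The claim follows because $v_N\ge N^2/M=sN$.
\end{proof}

\subsection{Conclusion of the proof}

We choose four universal constants, in this order.
Take $\gep\in(0,1)$ so small that
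\begin{equation}\label{eq:eps}
\gep+\sum_{j\ge1}8j\,\min\big(\gep,\e^{-(j-1)^2/4}\big)\le\e^{-1}.
\end{equation}
Let $A:=1+2/\gep$, let $s$ be an integer with $\exp(-s/(816A^2))\le\gep/2$, and let $k:=\lceil\e^{Cs}\rceil$.
For $\beta\le\beta_1$, put $N:=sM$, $T:=kN$ and $L:=A\sqrt T$, so that Proposition~\ref{prop:strip} applies.

\smallskip\noindent
\textit{Accumulating the gains.}
Let $\mu\in\cM_1(\Lambda_{\sqrt T})$.
Let $Y_j$ be the contribution to $Z_{jN}(\mu)$ of the paths such that $S_0,S_N,\dots,S_{jN}\in\Lambda_L$.
By the Markov property, $Y_{j+1}\le Y_j\,Z'_N(\mu_j)$, where $\mu_j\in\cM_1(\Lambda_L)$ depends on the environment up to time $jN$, and $Z'_N$ is computed in the environment after that time.
Using Proposition~\ref{prop:strip} conditionally $k$ times, we get $\EE[Y_k^{1/2}]\le\exp(-sT/(816L^2))\le\gep/2$.
For the remaining paths, Doob's inequality gives
\[
\EE[Z_T(\mu)-Y_k]\le\bP\Big(\max_{n\le T}|S_n|\ge(A-1)\sqrt T\Big)\le(A-1)^{-2}=(\gep/2)^2 .
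\]
As the square root is subadditive and concave, we conclude that
\begin{equation}\label{eq:small}
\EE\big[Z_T(\mu)^{1/2}\big]\le\gep\qquad\text{for all }\mu\in\cM_1(\Lambda_{\sqrt T}).
\end{equation}

\smallskip\noindent
\textit{Coarse-graining.}
Partition $\Z^2$ into the boxes $B_y:=\Z^2\cap\sqrt T\,(y+[0,1)^2)$, $y\in\Z^2$.
Each of them is contained in a lattice translate of $\Lambda_{\sqrt T}$.
For $\mu\in\cM_1(B_x)$, let $Z_T(\mu,B_y)$ be the contribution to $Z_T(\mu)$ of the paths ending in $B_y$.
If $|y-x|_\infty=j\ge1$, its mean is at most $\e^{-(j-1)^2/2}$, by Hoeffding's inequality for one coordinate of the walk.
There are $8j$ such $y$, so Jensen's inequality, \eqref{eq:small} and~\eqref{eq:eps} give
\begin{equation}\label{eq:contraction}
\sum_{y\in\Z^2}\EE\big[Z_T(\mu,B_y)^{1/2}\big]\le\e^{-1}\qquad\text{for all }x\in\Z^2,\ \mu\in\cM_1(B_x).
\end{equation}
Write $Z_{nT}=\sum_{y_1,\dots,y_n}Z_{y_1,\dots,y_n}$, according to the boxes visited at times $T,\dots,nT$.
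Conditioning on the environment up to time $(n-1)T$ as above, \eqref{eq:contraction} yields $\sum_{y_n}\EE[Z_{y_1,\dots,y_n}^{1/2}]\le\e^{-1}\,\EE[Z_{y_1,\dots,y_{n-1}}^{1/2}]$.
By induction and subadditivity, $\EE[Z_{nT}^{1/2}]\le\e^{-n}$.
Thus $\EE[\log Z_{nT}]\le2\log\EE[Z_{nT}^{1/2}]\le-2n$, and
\[
\tf(\beta)\le-\frac2T\le-\frac2{3ks}\,\e^{-\pi/\sigma^2(\beta)}\qquad\text{for }\beta\le\beta_1 .
\]
For $\beta\in(\beta_1,\beta_0/4)$, monotonicity gives $\tf(\beta)\le\tf(\beta_1)\le\tf(\beta_1)\,\e^{-\pi/\sigma^2(\beta)}$, with $\tf(\beta_1)<0$.
This proves the upper bound in Theorem~\ref{thm:fe}.\qed

\section{Moment estimates: proof of Lemma~\ref{lem:moments}}\label{sec:moments}

\subsection{The second moment}

Start the two walks in~\eqref{eq:second} from $0$ and $x$, and split the expansion according to its first collision time. This gives
\[
\EE\big[\bar Z_N(0)\bar Z_N(x)\big]=\sigma^2\sum_{n=1}^Np_{2n}(x)\,\EE[Z_{N-n}^2]\ge0,
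\qquad\text{so}\qquad v_N=\sigma^2\sum_{n=0}^{N-1}\EE[Z_n^2].
\]
If $L^2\ge4N$ and $n\le N$, then $\bP(S_{2n}\notin\Lambda_L)\le2N/L^2\le\frac12$, which proves the claim about $\Lambda_L$.

By~\eqref{eq:wallis}, $R_M:=\sum_{\ell=1}^Mu(\ell)\ge\frac1\pi\log\frac{M+2}2\ge1/\sigma^2$.
Let $\tau_1,\tau_2,\dots$ be i.i.d.\ on $\{1,\dots,M\}$, with $\mathrm P(\tau_1=\ell)=u(\ell)/R_M\le\sigma^2u(\ell)$.
Then $\mathrm E[\tau_1]\le\sigma^2M/\pi$.
By~\eqref{eq:second}, and by Wald's identity for the first $j$ such that $\tau_1+\dots+\tau_j>n$,
\[
\EE[Z_n^2]\ge\sum_{j\ge0}\mathrm P(\tau_1+\dots+\tau_j\le n)\ge\frac{n+1}{\mathrm E[\tau_1]}\ge\frac{\pi(n+1)}{\sigma^2M}.
\]
Summing over $n<N$ gives $v_N\ge N^2/M$, and (i) is proved.

\subsection{The third moment}

We group collisions into stretches as in~\cite{CSZ19b}, and control the passage from one stretch to the next by an operator norm, in the spirit of~\cite{DFT94,GQT21}.
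Two classical facts are needed.
The first is Hilbert's inequality \cite[Chap.~IX]{HLP52}: the matrix $\mathsf H=\big(\frac1{1+g+g'}\big)_{0\le g,g'<N}$ has Euclidean operator norm at most $\pi$.
The second is
\begin{equation}\label{eq:sup}
\max_xp_n(x)\le\frac1{1+n}\qquad(n\ge0).
\end{equation}
Indeed, the sum and the difference of the two coordinates of $S$ are independent simple walks on $\Z$, so for $n\ge1$ the maximum equals $u(\lceil n/2\rceil)$, and~\eqref{eq:wallis} applies.

\smallskip\noindent
\textit{Diagrams.}
Let $\kappa:=\int\xi^3\dd\nu$, which tends to $0$ with $\beta$.
Represent $\bar Z_N(x_1)\bar Z_N(x_2)\bar Z_N(x_3)$ with three independent walks, expand each product $\prod_n(1+\xi(\omega_{n,S_n}))-1$, and average over $\omega$.
A factor $\xi$ that is alone at its site averages to zero.
What remains is a sum over \emph{diagrams}, that is, finite sequences $(n_j,I_j)_j$ with $1\le n_1<n_2<\dots\le N$, where the sets $I_j\subset\{1,2,3\}$ have at least two elements and together cover $\{1,2,3\}$.
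A diagram carries a weight $\sigma^2$ for each pair and $\kappa$ for each triple.
This weight is multiplied by the probability that, for every $j$, the walks labeled by $I_j$ are at a common site at time $n_j$.

Replace each triple by two consecutive \emph{marked} pairs with the same time, each of weight $|\kappa|^{1/2}$.
As there are three pairs to choose from, we can proceed from left to right, by a fixed rule, so that every marked pair differs from its neighbors in the sequence.
This encoding is injective, and it changes neither the collision event nor the absolute value of the weight.

Cut the new sequence into \emph{stretches}, that is, maximal runs of the same pair.
There are $r\ge2$ stretches, and a marked pair is a stretch by itself.
Put $g_1:=n_1$.
For $2\le i\le r$, let $g_i\in\{0,\dots,N-1\}$ be the time from the end of stretch $i-1$ to the start of stretch $i$.

\smallskip\noindent
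\textit{Summing over space.}
We claim that the probability of the collision event, with $x_1=0$ and summed over $x_2,x_3$, is at most
\begin{equation}\label{eq:diagram}
\prod_\ell u(\ell)\ \prod_{i=3}^r\frac1{1+g_{i-1}+g_i},
\end{equation}
where $\ell$ runs over the time increments between consecutive collisions of a same stretch.

To see this, write the probability as a sum, over the collision sites $y_1,y_2,\dots$, of a product of transition kernels.
Each of the two walks in collision $j$ contributes one kernel, which links $y_j$ to the previous collision site of that walk, or to its starting point.
By translation invariance, we may fix $y_1=0$ instead of $x_1=0$.
Summing over $x_1,x_2,x_3$ then removes the three kernels issued from the starting points.
Now sum over the $y_j$, $j\ge2$, from last to first, bounding each sum uniformly in the earlier sites.
\begin{itemize}
\item If collision $j$ does not start a stretch, the sum is $\sum_yp_\ell(y)^2=u(\ell)$.
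\item If it starts the second stretch, only one kernel is left, and the sum is $1$.
\item If it starts stretch $i\ge3$, then one of its two walks is absent from stretch $i-1$, and last collided at the end of stretch $i-2$. The kernel of that walk spans a time at least $g_{i-1}+g_i$, and we bound it by~\eqref{eq:sup}. The other kernel sums to $1$.
\end{itemize}
This proves~\eqref{eq:diagram}.

\smallskip\noindent
\textit{Summing over time.}
Take $K=20$ in~\eqref{eq:geometric} and write $z=z_{20}$.
Choose $\beta_1$ so small that $z\ge\frac12$ and $|\kappa|^{1/2}\le\frac1{20}$ for $\beta\le\beta_1$.
The increments $\ell$ add up to at most $N$, so we may multiply~\eqref{eq:diagram} by $z^{-N}\prod_\ell z^\ell\ge1$ and then sum over them freely.
By~\eqref{eq:geometric}, the total weight of one stretch, marked or not, is at most
\[
|\kappa|^{1/2}+\sigma^2\sum_{j\ge0}(1-20\sigma^2)^j\le\frac1{10}.
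\]
There are $3\cdot2^{r-1}$ ways to assign pairs to the stretches, and $N$ values of $g_1$.
The sum over $g_2,\dots,g_r$ of the last product in~\eqref{eq:diagram} is $\langle\ind,\mathsf H^{r-2}\ind\rangle\le\pi^{r-2}N$.
Altogether,
\[
w_N\le z^{-N}N^2\sum_{r\ge2}3\cdot2^{r-1}\,\pi^{r-2}\,10^{-r}\le z^{-N}N^2 .
\]
Finally, $-\log z\le2(1-z)\le6\e^{20\pi}/M$, so (ii) holds with $C=6\e^{20\pi}$.\qed

\end{document}
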